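\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bom}{\boldsymbol{\omega}}
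\newcommand{\pO}{\partial\Omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[A weighted energy estimate under slip boundary conditions]{A short existence
proof for the steady-state Navier--Stokes equations with nonhomogeneous slip boundary
conditions and arbitrary fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Galdi and Yamamoto: in a smooth bounded planar
domain, the steady-state Navier--Stokes equations with nonhomogeneous slip boundary
conditions have a weak solution for arbitrary fluxes with zero sum, provided the friction
coefficient dominates the curvature of the boundary. The a priori estimate comes from a
single test function $\rho\bu+\nu\nabla\rho$, where $\bu$ is the velocity and the weight
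$\rho$ solves a linear Neumann problem. The proof involves no pressure, no limiting Euler
flow and no regularity theory for the Stokes system. It gives an explicit bound for all
weak solutions, and it also applies in three dimensions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\BR^2$ be a bounded domain whose boundary consists of disjoint
$C^\infty$ closed curves $\Gamma_0,\dots,\Gamma_N$, and let $\bn$ be the outer unit
normal. We are concerned with the steady-state Navier--Stokes equations
\begin{equation}\label{NS}
-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p=\bff,\qquad \dv\bu=0\qquad\text{in }\Omega,
\end{equation}
supplemented by the slip boundary conditions
\begin{equation}\label{slip}
\bu\cdot\bn=a_*,\qquad [\nu S(\bu)\bn]_\tau+\beta\bu_\tau=\bb_*\qquad\text{on }\pO .
\end{equation}
The unknowns are the velocity $\bu$ and the pressure $p$. The viscosity $\nu>0$, the
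friction coefficient $\beta=\beta(x)\ge0$ and the data $\bff$, $a_*$, $\bb_*$ are
prescribed. We write $S(\bu)=\nabla\bu+(\nabla\bu)^\top$ and
$\bu_\tau=\bu-(\bu\cdot\bn)\bn$. The data are necessarily subject to
\begin{equation}\label{comp}
\sum_{j=0}^N\int_{\Gamma_j}a_*\,ds=0,\qquad \bb_*\cdot\bn=0\quad\text{on }\pO,
\end{equation}
but the individual fluxes $\int_{\Gamma_j}a_*\,ds$ may be arbitrarily large.

The difficulty caused by large fluxes was first met for the no-slip condition. Leray
\cite{Leray} proved existence when every flux vanishes, and Amick \cite{Amick} allowed
arbitrary fluxes in symmetric planar domains. Korobkov--Pileckas--Russo \cite{KPR}
settled the general planar and axially symmetric cases. A simplified planar proof appears
in their monograph \cite[Sections 5.2--5.3]{KPRbook}, and Korobkov--Lyu--Weng \cite{KLW},
who treat helical flows, avoid Bernoulli's law along streamlines. For these two works we
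follow the account of Zhang \cite[Section 1.2]{Zhang}, who has recently extended the
existence theorem to Lipschitz domains. To our knowledge, all these proofs for general
domains obtain the a priori bound by contradiction, through a limiting solution of the
Euler equations and the level sets of the total head pressure $\Phi=p+\abs{\bu}^2/2$.

For the slip conditions, Mucha \cite{Mucha} obtained solutions under a restriction on the
domain, and Konieczny--Mucha \cite{KM} treated simply-connected domains. Galdi--Yamamoto
\cite[Theorem 2.3]{GY} proved that \eqref{NS}--\eqref{slip} is solvable for arbitrary
fluxes whenever $\beta/\nu+2\kappa\ge0$, where $\kappa$ is the curvature of $\pO$. Their
proof adapts that of \cite{KPR}. It uses $L^q$ regularity for the Stokes problem with slip
conditions, Bernoulli's law for Sobolev solutions of the Euler equations, the Morse--Sard
theorem of \cite{BKK}, Kronrod's description of level sets, and the coarea formula.

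The purpose of this paper is to prove the theorem of Galdi and Yamamoto by a direct energy
estimate, which needs none of these tools. The velocity $\bu$ is not an admissible test
function, since it is not tangent to the boundary. We replace it by
\begin{equation}\label{test}
\bphi=\rho\bu+\nu\nabla\rho,
\end{equation}
and choose the scalar function $\rho$ so that $\bphi$ is solenoidal and tangent to $\pO$.
Two facts make this choice work. First, with $\omega=\curl\bu$ and
$\bu^\perp=(-u_2,u_1)$, the viscous and convective terms combine pointwise:
\[
\nu\,\omega\curl\bphi+\omega\,\bu^\perp\cdot\bphi=\nu\rho\,\omega^2 .
\]
Thus the nonlinearity disappears. Second, $\rho$ depends on $\bu$, but the ratio
$\max\rho/\min\rho$ and the norm of $\nabla\log\rho$ in $L^2$ are bounded in terms of
$\Omega$ and $a_*/\nu$ alone.

The ingredients of the second fact are classical. The function $\rho$ is an invariant
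density of a reflected diffusion; for the existence and positivity of such densities, see
Droniou--V\'azquez \cite{DV}. Our bound for it combines the truncation method of
Stampacchia \cite{Sta} with the logarithmic test function of Moser \cite{Moser}. That such
methods give estimates independent of a solenoidal drift is well known; see, e.g.,
\cite{BKNR,WY}. Formally, testing with \eqref{test} amounts to multiplying the elliptic
equation for $\Phi$ by a solution of the adjoint problem. In this respect our argument is
related to the duality method of Frehse--R\r{u}\v{z}i\v{c}ka \cite{FR} in the regularity
theory of higher-dimensional flows. We have not found the test function \eqref{test} in
earlier work on the flux problem. Everything that we need about $\rho$ is proved below.

The paper is organized as follows. Section \ref{sec:results} contains the definition of
weak solutions and the statements. In Section \ref{sec:prelim} we list the textbook results
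that we use and express the viscous term through the vorticity. The planar theorem is
proved in Section \ref{sec:proof}, and its three-dimensional counterpart in Section
\ref{sec:3d}.

\section{Results}\label{sec:results}

We use the usual Lebesgue, Sobolev and trace spaces, with the same symbols for scalar and
vector functions. Boundary values are understood as traces, and $\abs{E}$ is the Lebesgue
measure of $E$. We put $\curl\bu=\partial_1u_2-\partial_2u_1$ and denote by $\nabla_\tau$
the tangential gradient on $\pO$. The curvature $\kappa$ is defined by
\begin{equation}\label{kappa}
(\bxi\cdot\nabla_\tau)\bn=-\kappa\,\bxi\qquad\text{for every tangent vector }\bxi .
\end{equation}
This is the sign convention of \cite{GY}: $\kappa=-1/R$ if $\Omega$ is a disk of radius
$R$, and $\kappa\ge0$ on the boundary of a convex hole. Constants denoted by $c$ depend
only on $\Omega$, and those denoted by $C$ depend only on $\Omega$, $\nu$ and $\beta$.

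\subsection{Variational formulation and weak solutions}
The space of test functions is
\[
J(\Omega)=\{\bphi\in W^{1,2}(\Omega):\ \dv\bphi=0\text{ in }\Omega,\quad
\bphi\cdot\bn=0\text{ on }\pO\}.
\]

\begin{defi}\label{def:weak}
A \emph{weak solution} of \eqref{NS}--\eqref{slip} is a field $\bu\in W^{1,2}(\Omega)$ such
that $\dv\bu=0$ in $\Omega$, $\bu\cdot\bn=a_*$ on $\pO$, and, for all $\bphi\in J(\Omega)$,
\begin{equation}\label{weak}
\frac{\nu}{2}\int_\Omega S(\bu):S(\bphi)\,dx+\int_{\pO}\beta\bu_\tau\cdot\bphi\,ds
+\int_\Omega(\bu\cdot\nabla)\bu\cdot\bphi\,dx
=\int_\Omega\bff\cdot\bphi\,dx+\int_{\pO}\bb_*\cdot\bphi\,ds .
\end{equation}
\end{defi}

\subsection{Existence results for arbitrary fluxes}
Our main result is the following.

\begin{theo}\label{theo1}
Let $\Omega\subset\BR^2$ be a bounded domain with $C^\infty$ boundary. Let
$\beta\in C^1(\pO)$ satisfy $\beta\ge0$, $\beta\not\equiv0$ and
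\begin{equation}\label{friction}
\frac{\beta(x)}{\nu}+2\kappa(x)\ge0\qquad\text{for all }x\in\pO .
\end{equation}
Let $\bff\in L^2(\Omega)$, and let $a_*\in W^{3/2,2}(\pO)$ and $\bb_*\in W^{1/2,2}(\pO)$
satisfy \eqref{comp}. Then the problem \eqref{NS}--\eqref{slip} has a weak solution.
Moreover, every weak solution obeys
\begin{equation}\label{bound}
\norm{\bu}_{W^{1,2}(\Omega)}\le C\exp\Bigl(\frac{c}{\nu}\norm{a_*}_{W^{3/2,2}(\pO)}\Bigr)D,
\end{equation}
where $D=\norm{\bff}_{L^2(\Omega)}+\norm{a_*}_{W^{3/2,2}(\pO)}+\norm{\bb_*}_{W^{1/2,2}(\pO)}$.
\end{theo}

\begin{rema}
Theorem \ref{theo1} contains \cite[Theorem 2.3]{GY}, which is the existence statement
under the stronger assumption $\bff\in W^{1,2}(\Omega)$. The argument of \cite{GY} gives
no explicit bound.
\end{rema}

The method of \cite{GY} rests on the constancy of the limiting total head pressure on each
boundary component, a property which fails in three dimensions, as is shown there. Our
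proof does not use this property, and it yields the following as well.

\begin{theo}\label{theo2}
Theorem \ref{theo1} remains true for a bounded domain $\Omega\subset\BR^3$ with $C^\infty$
boundary, if $\kappa(x)$ in \eqref{friction} denotes the smaller principal curvature at
$x$, with the convention that $\kappa=-1/R$ for a ball of radius $R$.
\end{theo}

\begin{rema}
The constant $C$ in \eqref{bound} depends on $\beta$. Our results therefore say nothing
about the no-slip problem, which formally corresponds to $\beta=\infty$.
\end{rema}

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical results}\label{sub:classical}
The following facts hold in every smooth bounded domain of $\BR^2$ or $\BR^3$. Apart from
the trace theorem, the chain rule in Sobolev spaces, Poincar\'e's inequality and basic
functional analysis, they are all that we quote.

\begin{enumerate}
\item[(a)] \emph{Embeddings.} The embeddings $W^{1,2}(\Omega)\subset L^4(\Omega)$ and
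$W^{2,2}(\Omega)\subset W^{1,4}(\Omega)\subset C(\overline\Omega)$ are compact. If
$z\in W^{1,1}(\Omega)$ vanishes on a set of measure at least $\abs{\Omega}/2$, then
\begin{equation}\label{SP}
\norm{z}_{L^{3/2}(\Omega)}\le c_0\norm{\nabla z}_{L^1(\Omega)},\qquad c_0=c_0(\Omega).
\end{equation}

\item[(b)] \emph{Trace spaces} \cite[Chapter 1]{LM}. Multiplication by a function in
$C^1(\pO)$ is bounded on $W^{1/2,2}(\pO)$. The operator $\nabla_\tau$ is bounded from
$W^{s,2}(\pO)$ to $W^{s-1,2}(\pO)$ for $s=1/2$ and $s=3/2$.

\item[(c)] \emph{The Neumann problem for the Laplacian} \cite[Chapter 2]{LM}. The map
$\rho\mapsto(\Delta\rho-\rho,\partial_n\rho)$ is an isomorphism of $W^{2,2}(\Omega)$ onto
$L^2(\Omega)\times W^{1/2,2}(\pO)$. If $a\in W^{3/2,2}(\pO)$ and $\int_{\pO}a\,ds=0$, there
is a harmonic function $q$ with $\partial_nq=a$ and
$\norm{\nabla q}_{W^{2,2}(\Omega)}\le c\norm{a}_{W^{3/2,2}(\pO)}$.

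\item[(d)] \emph{Korn's inequality} \cite[Chapter III]{DL}. For $\bw\in W^{1,2}(\Omega)$ we
have $\norm{\bw}_{W^{1,2}}\le c(\norm{S(\bw)}_{L^2}+\norm{\bw}_{L^2})$. If $S(\bw)=0$, then
$\bw$ is a rigid displacement.

\item[(e)] \emph{The Leray--Schauder theorem} \cite[Theorem 11.3]{GT}. A continuous compact
map $T$ of a Banach space into itself has a fixed point if the solutions of $w=\theta Tw$,
$0\le\theta\le1$, form a bounded set.
\end{enumerate}

We record two consequences. The divergence theorem for smooth $\eta$, together with
density and (a), gives
\begin{equation}\label{orth}
\int_\Omega\bphi\cdot\nabla\eta\,dx=0\qquad
\text{for }\bphi\in J(\Omega),\ \eta\in W^{1,4/3}(\Omega).
\end{equation}
Applying (b) with $s=1/2$ to $\rho$ minus its mean over $\Omega$, and then using the trace
theorem and Poincar\'e's inequality, we obtain
\begin{equation}\label{tang}
\Bigl|\int_{\pO}\bz\cdot\nabla_\tau\rho\,ds\Bigr|
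\le c\norm{\bz}_{W^{1/2,2}(\pO)}\norm{\nabla\rho}_{L^2(\Omega)}\qquad
\text{for }\bz\in W^{1/2,2}(\pO),\ \rho\in W^{2,2}(\Omega).
\end{equation}

\subsection{The curvature of the boundary and the viscous term}\label{sub:viscous}
From now on the assumptions of Theorem \ref{theo1} are in force. Set
$\alpha=\beta/\nu+2\kappa\ge0$ and
\[
B(\bu,\bphi)=\int_\Omega\curl\bu\,\curl\bphi\,dx+\int_{\pO}\alpha\,\bu_\tau\cdot\bphi_\tau\,ds .
\]
This is a bounded, symmetric and nonnegative bilinear form on $W^{1,2}(\Omega)$. The next
two lemmas are standard (compare \cite[Sections 3 and 8]{GY}), and we include their proofs.

\begin{lemm}\label{lem:green}
For $\bu\in W^{1,2}(\Omega)$ and $\bphi\in J(\Omega)$,
\[
\frac12\int_\Omega S(\bu):S(\bphi)\,dx+\int_{\pO}\frac\beta\nu\,\bu_\tau\cdot\bphi\,ds
=B(\bu,\bphi)+2\langle\nabla_\tau(\bu\cdot\bn),\bphi\rangle ,
\]
where the brackets denote the duality between $W^{-1/2,2}(\pO)$ and $W^{1/2,2}(\pO)$.
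\end{lemm}

\begin{proof}
By (b), both sides are continuous in $\bu\in W^{1,2}(\Omega)$, so we may take
$\bu\in C^\infty(\overline\Omega)$. Then
\[
\tfrac12S(\bu):S(\bphi)-\curl\bu\,\curl\bphi
=2\sum_{i,j}\partial_ju_i\,\partial_i\varphi_j
=2\dv\bigl((\bphi\cdot\nabla)\bu\bigr)-2\bphi\cdot\nabla\dv\bu .
\]
Integrate over $\Omega$. The last term contributes nothing, by \eqref{orth}. Since $\bphi$
is tangent to $\pO$, \eqref{kappa} shows that
$\bn\cdot(\bphi\cdot\nabla)\bu=\bphi\cdot\nabla_\tau(\bu\cdot\bn)+\kappa\,\bu_\tau\cdot\bphi$
on $\pO$. The divergence theorem gives the assertion.
\end{proof}

\begin{lemm}\label{lem:coercive}
For all $\bw\in J(\Omega)$ we have $\norm{\bw}_{W^{1,2}(\Omega)}^2\le C\,B(\bw,\bw)$.
\end{lemm}

\begin{proof}
By Lemma \ref{lem:green},
$B(\bw,\bw)=\frac12\norm{S(\bw)}_{L^2}^2+\nu^{-1}\int_{\pO}\beta\abs{\bw}^2ds$. Suppose that
$\bw_k\in J(\Omega)$, $\norm{\bw_k}_{W^{1,2}}=1$ and $B(\bw_k,\bw_k)\to0$. A subsequence
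converges in $L^2(\Omega)$, and hence in $W^{1,2}(\Omega)$ by (d). Its limit is a nonzero
rigid displacement that vanishes on the nonempty open subset $\{\beta>0\}$ of $\pO$. This
is impossible, because a nonzero rigid displacement of the plane has at most one zero.
\end{proof}

\section{Proof of Theorem \ref{theo1}}\label{sec:proof}

\subsection{Reduction to an a priori estimate}\label{sub:reduction}
Let $q$ be the harmonic function given by (c) for $a=a_*$, and put
\[
\bA=\nabla q,\qquad \bg=\bff/\nu,\qquad \bh=\bb_*/\nu-2\nabla_\tau a_* .
\]
Then $\dv\bA=0$ and $\bA\cdot\bn=a_*$. By (a)--(c),
\begin{equation}\label{data}
\norm{\bA}_{L^\infty(\Omega)}+\norm{\bA}_{W^{1,2}(\Omega)}\le c\norm{a_*}_{W^{3/2,2}(\pO)},
\qquad \norm{\bg}_{L^2(\Omega)}+\norm{\bh}_{W^{1/2,2}(\pO)}\le CD .
\end{equation}
For $\lambda\ge0$, consider the problem of finding $\bu\in\bA+J(\Omega)$ such that, with
$\omega=\curl\bu$,
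\begin{equation}\label{Plambda}
B(\bu,\bphi)+\lambda\int_\Omega\omega\,\bu^\perp\cdot\bphi\,dx
=\int_\Omega\bg\cdot\bphi\,dx+\int_{\pO}\bh\cdot\bphi\,ds
\qquad\text{for all }\bphi\in J(\Omega).
\end{equation}
We have $(\bu\cdot\nabla)\bu=\omega\bu^\perp+\frac12\nabla\abs{\bu}^2$ and
$\abs{\bu}^2\in W^{1,4/3}(\Omega)$. Therefore, by \eqref{orth} and Lemma \ref{lem:green},
the weak solutions of \eqref{NS}--\eqref{slip} are exactly the solutions of
\eqref{Plambda} with $\lambda=1/\nu$.

\begin{prop}\label{prop:apriori}
If $0<\lambda\le1/\nu$, then every solution $\bu\in\bA+J(\Omega)$ of \eqref{Plambda}
satisfies \eqref{bound}, with constants independent of $\lambda$.
\end{prop}

Let us show that this proposition implies Theorem \ref{theo1}. By Lemma
\ref{lem:coercive}, $B$ is an equivalent scalar product on $J(\Omega)$. The Riesz theorem
provides a solution $\bU$ of \eqref{Plambda} with $\lambda=0$. It also defines a map
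$T\colon J(\Omega)\to J(\Omega)$ through
\[
B(T\bw,\bphi)=-\frac1\nu\int_\Omega(\curl\bu)\,\bu^\perp\cdot\bphi\,dx
\quad\text{for all }\bphi\in J(\Omega),\qquad\text{where }\bu=\bU+\bw .
\]
The map $\bw\mapsto(\curl\bu)\bu^\perp$ from $J(\Omega)$ to $L^{4/3}(\Omega)$ is continuous
and bounded on bounded sets. The natural map $L^{4/3}(\Omega)\to J(\Omega)'$ is compact,
being the adjoint of the compact embedding $J(\Omega)\subset L^4(\Omega)$. Hence $T$ is
continuous and compact. The equation $\bw=\theta T\bw$ says that $\bU+\bw$ solves
\eqref{Plambda} with $\lambda=\theta/\nu$. Its solutions are uniformly bounded for
$0<\theta\le1$ by Proposition \ref{prop:apriori}, and $\bw=\boldsymbol0$ for $\theta=0$.
By (e), $T$ has a fixed point $\bw$, and $\bU+\bw$ is a weak solution. The bound
\eqref{bound} is the case $\lambda=1/\nu$ of the proposition.

\subsection{Construction of the weight}\label{sub:weight}
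The point of the next lemma is that its bounds do not involve the size of $\bv$.

\begin{lemm}\label{lem:weight}
Let $\bv\in W^{1,2}(\Omega)$ and $\bV\in L^\infty(\Omega)$ satisfy $\bv-\bV\in J(\Omega)$,
and put $M=\norm{\bV}_{L^\infty(\Omega)}$. Then there exists $\rho\in W^{2,2}(\Omega)$ such
that
\begin{equation}\label{weight}
\nabla\rho+\rho\bv\in J(\Omega),\qquad e^{-cM}\le\rho\le1,\qquad
\norm{\nabla\rho}_{L^2(\Omega)}\le cM .
\end{equation}
\end{lemm}

\begin{proof}
\textbf{Step 1: Existence.} Define
$L\colon W^{2,2}(\Omega)\to L^2(\Omega)\times W^{1/2,2}(\pO)$ by
\[
L\rho=\bigl(\dv(\nabla\rho+\rho\bv),\ (\nabla\rho+\rho\bv)\cdot\bn\bigr).
\]
By (a) we have $\norm{\rho\bv}_{W^{1,2}}\le c\norm{\rho}_{W^{1,4}}\norm{\bv}_{W^{1,2}}$, so
the map $\rho\mapsto\rho\bv$ is compact from $W^{2,2}(\Omega)$ to $W^{1,2}(\Omega)$. Thus
$L$ is a compact perturbation of the isomorphism in (c). By the divergence theorem, the
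pair $(1,0)$ is not in the range of $L$. The Fredholm alternative then gives $\rho\ne0$
with $L\rho=0$, that is, $\nabla\rho+\rho\bv\in J(\Omega)$. The function $\rho$ is
continuous on $\overline\Omega$. Multiplying it by a nonzero constant, we arrange that
$\max\rho=1$.

\textbf{Step 2: Removal of the drift.} Let $0<s_1<s_2$, and put
\[
E=\{s_1<\rho<s_2\},\qquad r=\min\{\max\{\rho,s_1\},s_2\}.
\]
Then $r=\rho$ on $E$, and $\nabla r=\chi_E\nabla\rho$ almost everywhere. We apply
\eqref{orth} first to $\nabla\rho+\rho\bv$ with $\eta=-1/r$, and then to $\bv-\bV$ with
$\eta=\log r$. This gives
\[
\int_\Omega\abs{\nabla\log r}^2dx=-\int_\Omega\bv\cdot\nabla\log r\,dx
=-\int_E\bV\cdot\nabla\log r\,dx\le M\abs{E}^{1/2}\norm{\nabla\log r}_{L^2(\Omega)} .
\]
Consequently, by the Schwarz inequality,
\begin{equation}\label{level}
\int_E\abs{\nabla\log\rho}^2dx\le M^2\abs{E},\qquad
\int_E\abs{\nabla\log\rho}\,dx\le M\abs{E}.
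\end{equation}

\textbf{Step 3: The bounds.} Fix $0<\varepsilon<1$ and let
$\sigma=\log\max\{\rho,\varepsilon\}\in W^{1,2}(\Omega)\cap C(\overline\Omega)$. Since
$\nabla\sigma=\boldsymbol0$ almost everywhere on $\{\rho\le\varepsilon\}$, \eqref{level}
implies
\begin{equation}\label{level2}
\int_{\{\sigma\in I\}}\abs{\nabla\sigma}\,dx\le M\abs{\{\sigma\in I\}}
\qquad\text{for every open interval }I\subset\BR .
\end{equation}
Let $m$ be a median of $\sigma$, so that both $\{\sigma>m\}$ and $\{\sigma<m\}$ have
measure at most $\abs{\Omega}/2$. For $t\ge m$, put
\[
\mu(t)=\abs{\{\sigma>t\}},\qquad y(t)=\int_\Omega(\sigma-t)_+\,dx .
\]
The function $y$ is Lipschitz, it is positive for $t<\max\sigma$, and $y'=-\mu$ almost
everywhere. H\"older's inequality, \eqref{SP} and \eqref{level2} give
\[
y(t)\le\mu(t)^{1/3}\norm{(\sigma-t)_+}_{L^{3/2}(\Omega)}\le c_0M\mu(t)^{4/3}.
\]
Hence $1\le-4(c_0M)^{3/4}(y^{1/4})'$ almost everywhere in $(m,\max\sigma)$. Integration
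over this interval yields
\[
\max\sigma-m\le4(c_0M)^{3/4}y(m)^{1/4}\le c_1M,\qquad c_1=4c_0\abs{\Omega}^{1/3}.
\]
The function $-\sigma$ also satisfies \eqref{level2} and has the median $-m$, so the same
argument gives $m-\min\sigma\le c_1M$. Since $\max\sigma=0$, we conclude that
$\max\{\rho,\varepsilon\}\ge e^{-2c_1M}$ in $\Omega$. Choosing $\varepsilon<e^{-2c_1M}$, we
obtain $\rho\ge e^{-2c_1M}$.

We may now take $E=\Omega$ in \eqref{level}. As $\rho\le1$, it follows that
$\norm{\nabla\rho}_{L^2}\le\norm{\nabla\log\rho}_{L^2}\le M\abs{\Omega}^{1/2}$.
\end{proof}

\subsection{The weighted energy identity}\label{sub:energy}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Apply Lemma \ref{lem:weight} with $\bv=\lambda\bu$ and $\bV=\lambda\bA$. In view of
\eqref{data} and $\lambda\le1/\nu$, the resulting weight satisfies
\begin{equation}\label{rho}
K^{-1}\le\rho\le1,\qquad \lambda^{-1}\norm{\nabla\rho}_{L^2(\Omega)}\le cD,\qquad
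\text{where }K=\exp\Bigl(\frac c\nu\norm{a_*}_{W^{3/2,2}(\pO)}\Bigr),
\end{equation}
and the field $\bphi=\rho\bu+\lambda^{-1}\nabla\rho$ belongs to $J(\Omega)$. We have
\[
\curl\bphi=\rho\,\omega-\bu^\perp\cdot\nabla\rho,\qquad
\lambda\,\bu^\perp\cdot\bphi=\bu^\perp\cdot\nabla\rho,
\]
and therefore
\begin{equation}\label{cancel}
\omega\curl\bphi+\lambda\,\omega\,\bu^\perp\cdot\bphi=\rho\,\omega^2
\qquad\text{almost everywhere in }\Omega .
\end{equation}
On the boundary, $\bphi=\bphi_\tau=\rho\bu_\tau+\lambda^{-1}\nabla_\tau\rho$. With this
test function, \eqref{Plambda} becomes
\begin{equation}\label{energy}
\begin{aligned}
\int_\Omega\rho\,\omega^2dx+\int_{\pO}\rho\,\alpha\,\bu_\tau\cdot\bu_\tau\,ds
={}&\int_\Omega\rho\,\bg\cdot\bu\,dx+\int_{\pO}\rho\,\bh\cdot\bu_\tau\,ds\\
&+\frac1\lambda\int_\Omega\bg\cdot\nabla\rho\,dx
+\frac1\lambda\int_{\pO}(\bh-\alpha\bu_\tau)\cdot\nabla_\tau\rho\,ds .
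\end{aligned}
\end{equation}

Write $X=\norm{\bu}_{W^{1,2}(\Omega)}$. Because $\alpha\ge0$, the left-hand side of
\eqref{energy} is at least $K^{-1}B(\bu,\bu)$. By \eqref{data}, \eqref{rho} and the trace
theorem, the first two terms on the right are at most $CDX$, and the third is at most
$CD^2$. Since $\alpha\in C^1(\pO)$, we have
$\norm{\bh-\alpha\bu_\tau}_{W^{1/2,2}(\pO)}\le C(D+X)$. By \eqref{tang} and \eqref{rho},
the fourth term is then at most $CD(D+X)$. Thus
\[
B(\bu,\bu)\le CKD(D+X).
\]
As $B$ is nonnegative, $B(\bu-\bA,\bu-\bA)\le2B(\bu,\bu)+2B(\bA,\bA)$. Lemma
\ref{lem:coercive} for $\bw=\bu-\bA$, together with \eqref{data} and $K\ge1$, now gives
\[
X^2\le C\bigl(B(\bu,\bu)+D^2\bigr)\le CKD(D+X).
\]
By Young's inequality, $X\le CKD$, which is \eqref{bound}.
\end{proof}

This completes the proof of Theorem \ref{theo1}.

\begin{rema}
The identity \eqref{energy} does not depend on the sign of $\alpha$, and it accounts for
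the example of Korobkov and Ren \cite[Example 2.9]{GY}, in which \eqref{friction} fails and
there is no a priori bound. In that example $\Omega=\{1<\abs{x}<2\}$, $\nu=1$,
$\bg=\bh=\boldsymbol0$, and $\alpha$ equals $2$ on the inner circle and $-1/4$ on the outer
one. The solutions are
\[
\bu_k=-3\abs{x}^{-2}x+k(3\abs{x}-2)\abs{x}^{-3}x^\perp,\qquad k\in\BR .
\]
For every $k$ one can take $\rho=\abs{x}^3/8$. The interior, the inner circle and the outer
circle then contribute $\pi k^2/2$, $\pi k^2/2$ and $-\pi k^2$ to the left-hand side of
\eqref{energy}, and these add up to zero.
\end{rema}

\section{Proof of Theorem \ref{theo2}}\label{sec:3d}

Let $\Omega\subset\BR^3$. The facts in Subsection \ref{sub:classical} were stated for both
dimensions, and the proof of Lemma \ref{lem:weight} uses nothing else. The dimension
entered the rest of the argument in three places only.

First, \eqref{kappa} is replaced by $(\bxi\cdot\nabla_\tau)\bn=-W\bxi$, where the
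Weingarten map $W$ is a symmetric operator on the tangent plane whose eigenvalues are the
principal curvatures. We put $\alpha=(\beta/\nu)I+2W$, which is positive semidefinite by
\eqref{friction}, and we read $\curl\bu\,\curl\bphi$ as the scalar product of the two
vorticity vectors. Then $B$ is again bounded, symmetric and nonnegative. The proof of Lemma
\ref{lem:green} holds with $W\bu_\tau$ in place of $\kappa\bu_\tau$.

Second, a nonzero rigid displacement of $\BR^3$ vanishes at most on a line, and a line
contains no nonempty open subset of $\pO$. Hence Lemma \ref{lem:coercive} holds.

Third, with $\bom=\curl\bu$ we have
$(\bu\cdot\nabla)\bu=\bom\times\bu+\frac12\nabla\abs{\bu}^2$, so $\bom\times\bu$ replaces
$\omega\bu^\perp$ in Subsection \ref{sub:reduction}. For
$\bphi=\rho\bu+\lambda^{-1}\nabla\rho$ we have $\curl\bphi=\rho\bom+\nabla\rho\times\bu$,
and \eqref{cancel} becomes
\[
\bom\cdot\curl\bphi+\lambda(\bom\times\bu)\cdot\bphi
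=\rho\abs{\bom}^2+\bom\cdot(\nabla\rho\times\bu)+(\bom\times\bu)\cdot\nabla\rho
=\rho\abs{\bom}^2 .
\]
Thus \eqref{energy} holds with $\abs{\bom}^2$ in place of $\omega^2$. The estimates that
follow it and the fixed point argument are unchanged, and Theorem \ref{theo2} follows.
\qed

\begin{thebibliography}{99}

\bibitem{Amick} C. J. Amick, \emph{Existence of solutions to the nonhomogeneous steady
Navier--Stokes equations}, Indiana Univ. Math. J. \textbf{33} (1984), 817--830.

\bibitem{BKNR} H. Berestycki, A. Kiselev, A. Novikov and L. Ryzhik, \emph{The explosion
problem in a flow}, J. Anal. Math. \textbf{110} (2010), 31--65.

\bibitem{BKK} J. Bourgain, M. V. Korobkov and J. Kristensen, \emph{On the Morse--Sard
property and level sets of Sobolev and BV functions}, Rev. Mat. Iberoam. \textbf{29}
(2013), 1--23.

\bibitem{DV} J. Droniou and J.-L. V\'azquez, \emph{Noncoercive convection-diffusion
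elliptic problems with Neumann boundary conditions}, Calc. Var. Partial Differential
Equations \textbf{34} (2009), 413--434.

\bibitem{DL} G. Duvaut and J.-L. Lions, \emph{Inequalities in Mechanics and Physics},
Springer, 1976.

\bibitem{FR} J. Frehse and M. R\r{u}\v{z}i\v{c}ka, \emph{Regularity for the stationary
Navier--Stokes equations in bounded domains}, Arch. Rational Mech. Anal. \textbf{128}
(1994), 361--380.

\bibitem{GY} G. P. Galdi and T. Yamamoto, \emph{Existence theorems for the steady-state
Navier--Stokes equations with nonhomogeneous slip boundary conditions in two-dimensional
multiply-connected bounded domains}, arXiv:2403.00164.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations
of Second Order}, Springer, 2001.

\bibitem{KM} P. Konieczny and P. B. Mucha, \emph{On nonhomogeneous slip boundary conditions
for 2D incompressible fluid flows}, Internat. J. Engrg. Sci. \textbf{44} (2006), 738--747.

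\bibitem{KLW} M. Korobkov, W. Lyu and S. Weng, \emph{On the existence of helical invariant
solutions to steady Navier--Stokes equations}, arXiv:2102.13341.

\bibitem{KPR} M. V. Korobkov, K. Pileckas and R. Russo, \emph{Solution of Leray's problem
for stationary Navier--Stokes equations in plane and axially symmetric spatial domains},
Ann. of Math. \textbf{181} (2015), 769--807.

\bibitem{KPRbook} M. V. Korobkov, K. Pileckas and R. Russo, \emph{The Steady Navier--Stokes
System: Basics of the Theory and the Leray Problem}, Birkh\"auser, 2024.

\bibitem{Leray} J. Leray, \emph{\'Etude de diverses \'equations int\'egrales non
lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique}, J. Math. Pures Appl.
\textbf{12} (1933), 1--82.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and
Applications}, Vol. I, Springer, 1972.

\bibitem{Moser} J. Moser, \emph{On Harnack's theorem for elliptic differential equations},
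Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{Mucha} P. B. Mucha, \emph{On a pump}, Acta Appl. Math. \textbf{88} (2005),
125--141.

\bibitem{Sta} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations
elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier \textbf{15}
(1965), 189--258.

\bibitem{WY} W. Wang and G. Yang, \emph{Regular solutions of the stationary Navier--Stokes
equations in arbitrarily high dimensions}, arXiv:2609.24206.

\bibitem{Zhang} Z. Zhang, \emph{Leray's problem for the stationary Navier--Stokes equations
with low-regularity data in planar and three-dimensional axisymmetric Lipschitz domains},
arXiv:2611.29707.

\end{thebibliography}

\end{document}
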